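\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{On ordinary hyperplanes in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $n$ points which span the real projective space of dimension four
determine at least $n/164$ hyperplanes that are ordinary in the sense of Motzkin.
No general position assumption is made, and the bound is sharp up to the constant.
This settles the order of growth in the first case left open by the theorems of
Kelly and Moser in dimension two and of Bonnice and Kelly in dimension three.
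We attach an ordinary hyperplane to every point by an extremal argument, and we
show that points attached to the same hyperplane are few in number.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The Sylvester--Gallai theorem says that a finite noncollinear set in the real
projective plane determines an ordinary line, that is, a line with exactly two
points of the set. The question of how many such lines there must be goes back to
Dirac \cite{Dirac} and Motzkin \cite{Motzkin}. Kelly and Moser \cite{KM} found the
correct order of growth by showing that $n$ points determine at least $3n/7$ of
them. The constant was later improved by Csima and Sawyer \cite{CS}, and Green and
Tao \cite{GT} proved the optimal bound $n/2$ for large $n$.

In dimension $d$ one might hope for a hyperplane which is spanned by $d$ points of
the set and contains no others. This fails already for $d=3$, as one sees by
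placing three points on each of two skew lines. Motzkin \cite{Motzkin} proposed
the following substitute.

\begin{definition}\label{ordinary}
Let $S$ be a finite set which spans $\RR\PP^d$. A hyperplane $H$ spanned by points
of $S$ is called \emph{ordinary} if all but one of the points of $S\cap H$ lie in
a projective subspace of dimension $d-2$. We call the exceptional point an
\emph{apex} of $H$, and we call the subspace the corresponding \emph{base}.
\end{definition}

Ordinary hyperplanes always exist. This was proved by Motzkin for $d=3$ and by
Hansen \cite{Hansen65} for all $d$, see also \cite{BBS}. It is then natural to ask
for an analog of the theorem of Kelly and Moser.

\begin{itemize}
\item Do $n$ points that span $\RR\PP^d$ always determine at least $c_d\,n$
ordinary hyperplanes, for some constant $c_d>0$?
\end{itemize}

For $d=3$ the answer is positive. Bonnice and Kelly \cite{BK} proved the bound
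$3n/11$ in 1971, and Hansen \cite{Hansen80} later gave the bound $2n/5$. We refer
to \cite{BM} for a survey. For $d\geq 4$ much is known under the assumption that
any $d$ points of $S$ are independent, see \cite{BallM, BallJ, LS}. In particular,
Lin and Swanepoel \cite{LS} determined the exact minimum for such sets when $n$ is
large. The assumption allows one to project from points of $S$ and to apply planar
results. For an arbitrary set a projection may identify different points, and an
ordinary line of the image need not come from an ordinary hyperplane. We are not
aware of a linear bound in the literature for arbitrary sets in any dimension
$d\geq 4$.

Our main result answers the question for $d=4$.

\medskip\noindent
{\bf Theorem \ref{main}.}
Every set of $n$ points which spans $\RR\PP^4$ determines at least $n/164$
ordinary hyperplanes.
\medskip

For every odd $n\geq 9$ there is a set with only $(n+3)/2$ ordinary hyperplanes,
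see Remark \ref{sharp}, so the order of growth is the right one. We do not answer
the question for $d\geq 5$.

The proof starts in the traditional way, by choosing for every $e\in S$ a
hyperplane $H_e$ which is nearest to $e$ in a suitable sense. If $H_e$ is ordinary,
or if $e$ is an apex, then $e$ is easy to account for. In the only remaining case
the points of $S\cap H_e$ lie on two skew lines. Joining these lines to $e$ gives
two planes, and each of them is the base of an ordinary hyperplane. Since the two
planes determine $e$, this leads to a bound of order $\sqrt n$. To get a linear
bound we must choose one of the two planes for every $e$, in such a way that no
plane is chosen too often. Such a choice is the main new ingredient of the paper.

Here is an outline. In Section \ref{nearest} we define the hyperplanes $H_e$ and
describe their structure. In Section \ref{planes} we prove that $e$ is a short
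vector in at least one of its two planes. In Section \ref{count} we bound the
number of short vectors in a plane and deduce Theorem \ref{main}. Section
\ref{remarks} lists some questions that remain. The proof uses only linear algebra
and does not rely on any of the results quoted above.

\section{Nearest hyperplanes}\label{nearest}
In this section we attach a hyperplane to every point and classify the possible
outcomes. The use of a nearest hyperplane goes back to the early proofs of the
Sylvester--Gallai theorem and to \cite{Motzkin, Hansen65}. The idea of counting by
charging each point either to an ordinary hyperplane through it or to one next to
it comes from \cite{KM, BK}.

We work with vectors. Let $V$ be a real vector space of dimension five, and let $S$
be a set of $n$ nonzero, pairwise nonproportional vectors which span $V$. We keep
calling the elements of $S$ points. A \emph{flat} is a subspace of $V$ spanned by a
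subset of $S$. Flats of dimensions two, three and four are called \emph{lines},
\emph{planes} and \emph{hyperplanes}. We stress that these three words always refer
to subspaces spanned by points of $S$.

If $G$ is a flat of codimension one in a flat $F$, we use the same letter $G$ for a
linear function on $F$ with kernel $G$. For $u\in F$ and $e\in F\setminus G$ the
ratio $G(u)/G(e)$ does not depend on the choice of this function.

Fix a vector $x\in V$ which lies in no hyperplane. For every $e\in S$ choose a
hyperplane $H_e$ which maximizes $|G(x)/G(e)|$ among all hyperplanes $G$ with
$e\notin G$. Multiplying a point by a nonzero scalar affects neither the flats nor
the validity of these choices. We can therefore rescale all points, once and for
all, so that $H_e(e)=H_e(x)$. We then have
\begin{equation}\label{basic}
|G(x)|\leq |G(e)|
\quad\text{for all $e\in S$ and all hyperplanes $G$ with $e\notin G$,}
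\end{equation}
and
\begin{equation}\label{xy}
x=e+y_e\quad\text{with } y_e\in H_e.
\end{equation}

The vector $y_e$ lies in no plane $P\subset H_e$, because otherwise $x$ would lie
in the hyperplane $P+\RR e$. Thus we can define the closed cone
$$
C_e=\{u\in H_e:\ P(u)/P(y_e)\geq 0 \text{ for all planes } P\subset H_e\}.
$$
When $e$ is fixed, we write every point $q\in S\setminus H_e$ uniquely as
$$
q=\lambda(e+\bar q),\qquad \lambda\neq 0,\quad \bar q\in H_e.
$$
Note that $\bar q=0$ only for $q=e$.

\begin{lemma}\label{cone}
For every $q\in S\setminus H_e$ we have $\bar q\in C_e$.
\end{lemma}

\begin{proof}
Let $P\subset H_e$ be a plane with $P(\bar q)\neq 0$, and put
$t=P(y_e)/P(\bar q)$. We need to show that $t\geq 0$. Consider the hyperplane
$G=P+\RR q$. We have $G\cap H_e=P$, so $\bar q\notin G$. Since
$\bar q\equiv -e$ modulo $G$, we get $e\notin G$. Moreover, $y_e-t\bar q\in P$, so
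$$
x=e+y_e\equiv (1-t)e \pmod G.
$$
Now \eqref{basic} gives $|1-t|\leq 1$, and hence $t\geq 0$.
\end{proof}

\begin{lemma}\label{sixteen}
For every hyperplane $H$ there are at most $16$ points $e$ with $H_e=H$.
\end{lemma}

\begin{proof}
Pick a basis of $H$ which consists of points of $S$. Let $\xi_1,\ldots,\xi_4$ be
the corresponding coordinates on $H$, extended in any way to linear functions on
$V$. The kernel of each $\xi_i$ in $H$ is a plane. For $q\in S\setminus H$ put
$\hat q=q/H(q)$. The four numbers $\xi_i(\hat q)$ determine the point $q$.

Suppose that $H_e=H$. Then $\hat q-\hat e=\bar q/H(e)$. By Lemma \ref{cone}, for
each $i$ the differences $\xi_i(\hat q)-\xi_i(\hat e)$ are either all nonnegative
or all nonpositive. So $\xi_i(\hat e)$ is the smallest or the largest of the
numbers $\xi_i(\hat q)$ with $q\in S\setminus H$. This leaves at most $2^4$
possibilities for $e$.
\end{proof}

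The following observation will be used twice.

\begin{lemma}\label{pencil}
Suppose that a line $A\subset H_e$ lies in at least three planes of $H_e$. Then one
of these planes $P$ satisfies $P\cap C_e\subseteq A$.
\end{lemma}

\begin{proof}
The planes of $H_e$ that contain $A$ map to distinct one-dimensional subspaces of
the two-dimensional space $H_e/A$. These subspaces cut it into sectors, and the
image of $y_e$ lies in the interior of one sector. By definition, $C_e$ maps into
the closure of this sector. Two of the subspaces bound the sector, and any other
one meets its closure only at the origin.
\end{proof}

We can now prove the main statement of this section.

\begin{proposition}\label{three}
For every $e\in S$ at least one of the following holds.
\begin{itemize}
\item[(a)] The point $e$ is an apex of an ordinary hyperplane.
\item[(b)] The hyperplane $H_e$ is ordinary.
\item[(c)] We have $H_e=A_1\oplus A_2$ and $S\cap H_e\subset A_1\cup A_2$, where
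$A_1$ and $A_2$ are lines with at least three points of $S$ each.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a plane $P\subset H_e$ for which $P\cap C_e$ is minimal with respect to
inclusion. Suppose first that $P\cap C_e=\{0\}$. If $q\in S\setminus H_e$ lies in
$P+\RR e$, then $\bar q\in P\cap C_e$ by Lemma \ref{cone}, so $q=e$. Thus
$P+\RR e$ is ordinary with apex $e$, and (a) holds.

We may now pick a nonzero vector $u\in P\cap C_e$. Consider the nonempty set
$X=(S\cap H_e)\setminus P$. We claim the following.

\smallskip
\begin{itemize}
\item[$(*)$] If $A\subset P$ is a line with $u\notin A$, then $A$ and $X$ lie in a
common plane.
\end{itemize}
\smallskip

\noindent
Indeed, otherwise $A$ lies in at least three planes of $H_e$. Lemma \ref{pencil}
then gives a plane $P'$ with
$$
P'\cap C_e\subseteq A\cap C_e\subsetneq P\cap C_e,
$$
which contradicts the choice of $P$.

If $X$ is a single point, then (b) holds, so assume that $|X|\geq 2$. The subspace
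$U=P\cap{\rm Span}(X)$ has codimension one in ${\rm Span}(X)$ and is therefore
nonzero. The plane in $(*)$ meets $P$ exactly in $A$. Hence every line of $P$
contains $u$ or contains $U$.

It follows that among any four points of $S\cap P$ some three are collinear.
Indeed, four points with no three collinear span six lines. A nonzero vector lies
on at most two of these lines, unless it is proportional to one of the four points,
in which case it lies on three. Any two of the four points share a line. So at most
five of the six lines can contain $u$ or a given nonzero vector of $U$.

Let $B$ be a line of $P$ with the largest number of points of $S$. Suppose that
$S\cap P$ has two points $p$ and $p'$ outside of $B$. If $|S\cap B|=2$, then no
three points of $S\cap P$ are collinear. If $|S\cap B|\geq 3$, then two points of
$S\cap B$ lie off the line through $p$ and $p'$. In both cases we get four points
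with no three collinear, which is impossible. Thus
$$
S\cap P=(S\cap B)\cup\{p\}
$$
for a single point $p\notin B$. There are three cases.

If $u\notin B$, then $(*)$ applied to $B$ shows that all points of $S\cap H_e$
other than $p$ lie in a plane. So (b) holds.

If $u\in B$ and $S\cap B=\{a,b\}$, we may assume that $u$ is not proportional to
$a$. Then $(*)$ applied to $\RR p+\RR a$ shows that all points of $S\cap H_e$ other
than $b$ lie in a plane. So (b) holds again.

Finally, if $u\in B$ and $|S\cap B|\geq 3$, pick two points $a,b\in S\cap B$ which
are not proportional to $u$. The lines $\RR p+\RR a$ and $\RR p+\RR b$ do not
contain $u$, so both contain $U$. This forces $U=\RR p$. Then ${\rm Span}(X)$ is a
line which contains $p$ and the points of $X$, hence at least three points of $S$.
So (c) holds for the lines $B$ and ${\rm Span}(X)$.
\end{proof}

In case (c) we consider the two planes
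$$
N_1=A_1+\RR e,\qquad N_2=A_2+\RR e.
$$

\begin{proposition}\label{bases}
In case {\rm (c)} each of $N_1$ and $N_2$ is a base of an ordinary hyperplane.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $N_2$. The planes of $H_e$ that contain $A_2$
are $A_2+\RR c$ with $c\in S\cap A_1$, and there are at least three of them. By
Lemma \ref{pencil} one of them, $P=A_2+\RR c$, satisfies
$P\cap C_e\subseteq A_2$. Consider the hyperplane
$$
G=P+\RR e=N_2+\RR c.
$$
The points of $S$ in $G\cap H_e=P$ are $c$ and the points of $A_2$. If $q\in S$
lies in $G$ but not in $H_e$, then $\bar q\in P\cap C_e\subseteq A_2$ by Lemma
\ref{cone}, so $q\in N_2$. Thus $G$ is ordinary with apex $c$ and base $N_2$.
\end{proof}

\section{Short vectors in the two planes}\label{planes}
In this section we explain how to choose between $N_1$ and $N_2$. So far we have
compared $H_e$ only with hyperplanes that meet it in a plane. We will now use the
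full strength of \eqref{basic}, together with the fact that the same vector $x$
serves for all points.

Let $N$ be a plane and let $f\in S\cap N$. For $z\in N$ we put
$$
\|z\|_f=\max_L\,|L(z)/L(f)|,
$$
where the maximum is taken over all lines $L\subset N$ with $f\notin L$. This is a
seminorm on $N$. It depends on $N$, which will be clear from the context.

\begin{definition}\label{short}
A point $e\in S\cap N$ is called \emph{short in} $N$ if $\|e\|_f\leq 3$ for all
$f\in S\cap N$.
\end{definition}

The definition refers to the scaling of the points that was fixed in Section
\ref{nearest}. This scaling provides a supply of vectors which are small in all of
the above seminorms at once. Namely, let $Z(N)$ be the set of projections of $x$ to
$N$ along lines $A$ with $V=A\oplus N$.

\begin{lemma}\label{projections}
We have $\|z\|_f\leq 1$ for all $z\in Z(N)$ and all $f\in S\cap N$.
\end{lemma}

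\begin{proof}
Let $z$ be the projection of $x$ along $A$, and let $L\subset N$ be a line with
$f\notin L$. Then $G=A+L$ is a hyperplane with $G\cap N=L$, so $f\notin G$. Since
$x-z\in A\subset G$, we get
$$
|L(z)/L(f)|=|G(z)/G(f)|=|G(x)/G(f)|\leq 1
$$
by \eqref{basic}.
\end{proof}

The following result is the heart of the argument.

\begin{theorem}\label{key}
Suppose that $e$ satisfies {\rm (c)} of Proposition \ref{three}. Then $e$ is short
in $N_1$ or in $N_2$.
\end{theorem}

\begin{proof}
By \eqref{xy} we can write $x=e+y_1+y_2$ with $y_i\in A_i$. For $i=1,2$ define
$$
\tau_i=\max_L\,\bigl(-L(y_i)/L(e)\bigr),
$$
where the maximum is taken over all lines $L\subset N_i$ with $e\notin L$. We may
assume that $\tau_2\leq\tau_1$, and we will show that $e$ is then short in $N_2$.
Fix $f\in S\cap N_2$. The vector $z=e+y_2$ is the projection of $x$ to $N_2$ along
$A_1$, so $\|z\|_f\leq 1$ by Lemma \ref{projections}.

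Suppose first that $\tau_2\leq \frac23$. Let $L\subset N_2$ be a line with
$f\notin L$. If $e\in L$, then $L(e)=0$. Otherwise
$$
L(z)/L(e)=1+L(y_2)/L(e)\geq 1-\tau_2\geq \tfrac13,
$$
so $|L(e)|\leq 3|L(z)|\leq 3|L(f)|$. This shows that $\|e\|_f\leq 3$.

Suppose now that $\tau_2>\frac23$, so that $\tau_1>\frac23$ as well. Let
$A\subset N_1$ be a line at which the maximum $\tau_1$ is attained. This means that
$e\notin A$ and $y_1+\tau_1e\in A$. We have $A\oplus\RR e=N_1$, and consequently
$V=A\oplus N_2$. The decomposition
$$
x=(y_1+\tau_1e)+(z-\tau_1e)
$$
shows that $z-\tau_1e$ is the projection of $x$ to $N_2$ along $A$. Lemma
\ref{projections} applies to it too, and we get
$$
\tau_1\|e\|_f\leq \|z\|_f+\|z-\tau_1e\|_f\leq 2.
$$
Thus $\|e\|_f\leq 3$ in this case also.
\end{proof}

\section{Counting ordinary hyperplanes}\label{count}
In this section we show that a plane has a bounded number of short points, and then
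we put everything together. The first step is a rank three instance of the known
fact that a real matrix of given rank and bounded circuit imbalance has a bounded
number of nonproportional columns, see \cite{ENV, DEPRS}. We give a direct proof
with an explicit constant.

\begin{proposition}\label{packing}
At most $147$ points are short in any given plane $N$.
\end{proposition}

\begin{proof}
Let $E$ be the set of points that are short in $N$, and assume that it is not
empty. Among the bases of ${\rm Span}(E)$ contained in $E$ choose one whose
determinant has the largest absolute value. If necessary, extend it by points of
$S\cap N$ to get a basis $a_1,a_2,a_3$ of $N$. We write $u_1,u_2,u_3$ for the
coordinates of $u\in N$. By Cramer's rule $|e_i|\leq 1$ for all $e\in E$ and all
$i$. Moreover, if $e_j\neq 0$ for some $e\in E$, then $a_j\in E$.

Let $E_i$ be the set of $e\in E$ such that $|e_i|\geq |e_j|$ for all $j$. The three
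sets $E_i$ cover $E$, so it is enough to show that $|E_i|\leq 49$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $e,f\in E_i$ be such that
$e_j/e_i\neq f_j/f_i$. One of $e_j$ and $f_j$ is nonzero, so $a_j\in E$. Consider
the line $L=\RR a_k+\RR f$, which is the kernel of
$$
L(u)=u_j-(f_j/f_i)\,u_i.
$$
We have $L(a_j)=1$ and $L(e)\neq 0$. Since $a_j$ is short in $N$, we get
$$
1\leq 3|L(e)|=3\,|e_i|\,\Bigl|\frac{e_j}{e_i}-\frac{f_j}{f_i}\Bigr|
\leq 3\,\Bigl|\frac{e_j}{e_i}-\frac{f_j}{f_i}\Bigr|.
$$
So the values of $e_j/e_i$ on $E_i$ lie in $[-1,1]$, and distinct values differ by
at least $\frac13$. There are at most seven of them, and the same is true for
$e_k/e_i$. These two ratios determine the point $e$, so $|E_i|\leq 49$.
\end{proof}

\begin{theorem}\label{main}
Every set of $n$ points which spans $\RR\PP^4$ determines at least $n/164$
ordinary hyperplanes.
\end{theorem}

\begin{proof}
We use Proposition \ref{three} to assign an ordinary hyperplane to every $e\in S$,
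according to the first of the following rules that applies.

\begin{itemize}
\item[(1)] If $e$ is an apex of an ordinary hyperplane, assign one such hyperplane.
\item[(2)] If $H_e$ is ordinary, assign $H_e$.
\item[(3)] Otherwise (c) holds. By Theorem \ref{key} the point $e$ is short in one
of its two planes $N_i$. Assign an ordinary hyperplane with base $N_i$, which
exists by Proposition \ref{bases}.
\end{itemize}

Let $G$ be an ordinary hyperplane. An apex of $G$ belongs to every basis of $G$
contained in $S$, so $G$ has at most four apexes. By Lemma \ref{sixteen}, rule (2)
assigns $G$ to at most $16$ points. Hence if rule (3) never produces $G$, then $G$
is assigned to at most $20$ points.

Suppose that rule (3) assigns $G$ to a point $e$, with base $N_i=A_i+\RR e$ and
apex $c$. We claim that $c$ is the only apex of $G$. The point $e$ is not an apex,
because rule (1) did not apply to it. If we remove from $S\cap G$ any point other
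than $c$ and $e$, we are left with $c$, $e$ and at least two points of $A_i$. These
span $G$, which proves the claim.

Consequently $N_i$ is the only base of $G$, and every point to which rule (3)
assigns $G$ is short in this plane. By Proposition \ref{packing} there are at most
$147$ such points. Altogether $G$ is assigned to at most $1+16+147=164$ points, and
the theorem follows.
\end{proof}

\begin{remark}\label{sharp}
The bound is sharp up to the constant. For even $m\geq 6$, B\"or\"oczky's examples
are noncollinear planar sets of $m$ points with exactly $m/2$ ordinary lines, see
\cite{GT}. Write $V=N\oplus B$ with $\dim N=3$, and place such a set in $N$ and
three points in $B$. The hyperplanes are $N+\RR b$ with $b\in S\cap B$, and $L+B$
for lines $L\subset N$. The three hyperplanes of the first kind are ordinary. A
hyperplane $L+B$ is ordinary if and only if $L$ has exactly two points of $S$. Thus
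these $n=m+3$ points determine $(n+3)/2$ ordinary hyperplanes.
\end{remark}

\section{Concluding remarks and open problems}\label{remarks}
We have made no serious attempt to optimize the constant, and Proposition
\ref{packing} is likely far from sharp. In view of \cite{GT} and Remark
\ref{sharp}, one may ask whether $n$ points which span $\RR\PP^4$ always determine
at least $(\frac12-o(1))n$ ordinary hyperplanes.

Is there a linear bound in dimensions $d\geq 5$? Our argument uses a coincidence
which is special to $d=4$. Theorem \ref{key} compares two flats through $e$ that
come from complementary parts of $H_e$, and in dimension four both of these flats
have codimension two, so both can be bases. For $d\geq 5$ at least one of two such
flats is too small to be a base. One can try to enlarge it, but we do not know how
to control the number of points that lead to the same larger flat.

The theorem of Kelly and Moser also holds for pseudolines, see \cite{CS}. Section
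\ref{planes}, however, compares magnitudes of linear functions rather than just
their signs. It would be interesting to know whether Theorem \ref{main} extends to
simple oriented matroids of rank five.

\end{document}
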